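\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\iso}{Iso}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\cyc}{cyc}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}

\begin{document}
\title[Testing equivalence of linear codes]
{Testing equivalence of linear codes\\ below the birthday bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\F$ be a finite field. It is proved that the monomial or permutation
equivalence of any two linear codes of length $n$ over $\F$ can be tested by a
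randomized algorithm in time $O(2^{cn})$, where $c<1/2$ depends only on $\F$,
and by a deterministic algorithm in time $2^{3n/5+o(n)}$. For binary codes, the
bounds are $O(2^{0.47n})$ and $2^{n/2+o(n)}$, respectively.
\end{abstract}

\maketitle

\section{Introduction}

Two notions of equivalence of linear codes are in common use: in the first one
the coordinates are only permuted, and in the second one they may also be
multiplied by nonzero scalars. To treat them together, we fix a field $\F$ of
order $q$ and a subgroup $\Lambda$ of its multiplicative group.\medskip

A {\it code} on a finite set $\Omega$ is a subspace $C$ of $\F^\Omega$; the
number $|\Omega|$ is its {\it length}. A linear bijection
$g:\F^\Omega\to\F^{\Omega'}$ is said to be {\it monomial} if it takes each unit
vector to a unit vector multiplied by an element of $\Lambda$. Such a map
induces a bijection $\Omega\to\Omega'$, denoted by the same letter. The monomial
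maps taking a code $C$ to a code~$D$ are called {\it equivalences}. They form a
set $\iso(C,D)$, and we put $\aut(C)=\iso(C,C)$. The cases $\Lambda=1$ and
$\Lambda=\F^\times$ give the permutation equivalence and the monomial (or
linear) equivalence, respectively.\medskip

For $X\subseteq\Omega$, denote by $C|X$ the projection of $C$ to $\F^X$, and by
$C/X$ the projection to $\F^{\Omega\setminus X}$ of the subcode vanishing on
$X$. We call these two codes the {\it minors} of $C$ at $X$. The number
$\rk X=\dim(C|X)$ is the {\it rank} of $X$. A set $B$ with $|B|=\rk B=\dim C$ is
called an information set, or a {\it base}, of $C$. We are interested in the
worst-case complexity of the following problem.\medskip

{\bf Code Equivalence.} {\it Given generator matrices of two codes of length $n$
over~$\F$, find an equivalence between the codes or report that there is
none.}\medskip

Petrank and Roth \cite{PR} showed that Graph Isomorphism reduces to this problem,
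and its presumed hardness underlies the signature scheme LESS \cite{LESS}. The
methods of Leon \cite{Leon}, Sendrier \cite{Sen}, and Beullens \cite{Beu} are
efficient or useful for many codes, but their estimates rely on properties of
typical inputs. For arbitrary inputs, Babai obtained the deterministic bound
$$
2^{n+o(n)}
$$
by trying all images of one base; see \cite{BCGQ} for $\Lambda=1$ and
\cite{BBB} for $\Lambda=\F^\times$. Chou, Persichetti, and Santini \cite{CPS}
proposed to choose random bases in both codes and to wait for a collision of
canonical forms. This leads to the {\it birthday bound}
$$
2^{n/2+o(n)},
$$
which was proved by Nowakowski \cite{Now} for random codes with $q\ge 7$, and by
Bennett et al.\ \cite{BBB} for all codes. To the best of our knowledge, neither
of the two worst-case exponents has been lowered for any field. Recently, Qiao
and Zhang \cite[Section~1.6]{QZ} asked whether computation in matrix groups can
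improve the complexity of the problem. We improve both exponents, beginning with
the randomized one.

\begin{theorem}\label{t:rand}
For every fixed $q$, Code Equivalence can be solved by a randomized algorithm in
time $O(2^{(1/2-\varepsilon)n})$, where
$$
\varepsilon=\begin{cases}
0.03 &\text{if } q=2,\\
(100\,q\log_2 q)^{-2} &\text{if } q>2.
\end{cases}
$$
The algorithm never errs on inequivalent codes, and for every pair of equivalent
codes it finds an equivalence with probability at least $1-2^{-n}$.
\end{theorem}

Theorem~\ref{t:rand} is proved in Section~\ref{s:rand}. We guess the image of a
set $X$ that need not be a base, compare the two minors at $X$ separately, and
combine the answers by a computation in an affine group. The costs of the two
minors are therefore added rather than multiplied. The set $X$ comes from the
zeros of a random codeword. If the zero set is close to a base, we gain because
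such zero sets are rare. Otherwise, it yields a set at which both minors are far
from trivial, and we gain because their costs are added.\medskip

The same method gives faster deterministic algorithms. Here one code is
preprocessed completely at a few sets $X$, after which each guess for the other
code is checked by looking it up in a table (see Section~\ref{s:det}).

\begin{theorem}\label{t:det}
Code Equivalence can be solved by a deterministic algorithm in time
$2^{3n/5+o(n)}\exp((\log q)^{O(1)})$, uniformly in $n$ and $q$.
\end{theorem}

In a binary code, a single word can divide the coordinates into two nearly equal
parts. This leads to a smaller exponent.

\begin{theorem}\label{t:bin}
For $q=2$, Code Equivalence can be solved by a deterministic algorithm in time
$2^{n/2+o(n)}$.
\end{theorem}

All three algorithms use exponential space. The constant $\varepsilon$ tends to
zero as $q$ grows, and we do not know whether it can be made independent of $q$.
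No improvement of the heuristic attacks on random codes is claimed.\medskip

The function $\rk$ defines a matroid on $\Omega$. For the elementary properties
of its independent sets, circuits, and closed sets, we refer to \cite{Ox}. Our
further conventions are as follows.\medskip

Maps act on the right, logarithms are binary, and $H$ is the binary entropy
function. For $0\le t\le 1/2$, an $n$-set has at most $2^{H(t)n}$ subsets of size
at most $tn$.

The input codes $C$ and $D$ are defined on the same $n$-set $\Omega$ and have the
same dimension $k$. We assume that $k\le n/2$. This is no loss, because
$g\in\iso(C,D)$ if and only if the inverse transpose of $g$ belongs to
$\iso(C^\perp,D^\perp)$.

For $X\subseteq\Omega$, we put $\nul X=|X|-\rk X$ and
$\cl X=\{\alpha:\ \rk(X\cup\{\alpha\})=\rk X\}$. The union of the circuits
contained in $X$ is denoted by $\cyc X$.

The number of bases of a code $P$ is denoted by $b(P)$. They can be listed by
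backtracking in polynomial time per base.

Groups are given by generators, and cosets by a group and a representative.
{\it Quasipolynomial} means bounded by $\exp((\log nq)^{O(1)})$.

\section{Proof of Theorem~\ref{t:rand}}\label{s:rand}

\subsection{}
We need Babai's algorithms for isomorphism \cite{B16} and canonization
\cite{B19} of strings, in the following form.

\begin{theorem}\label{t:babai}
Given generators of a group $G\le\sym(\Delta)$ and a set
$\Gamma\subseteq\Delta$, one can find deterministically, in time
$\exp((\log|\Delta|)^{O(1)})$, a set $\Gamma^*$ in the $G$-orbit of $\Gamma$ and
the coset $\{g\in G:\ \Gamma^g=\Gamma^*\}$. For fixed generators, $\Gamma^*$
depends only on the orbit.
\end{theorem}

Let $P$ and $Q$ be codes on disjoint sets $X$ and $Y$ with $|X|+|Y|\le n$. Denote
by $\cE(P,Q)$ the set of all codes $C$ on $X\cup Y$ such that $C|X=P$ and
$C/X=Q$. The group $\aut(P)\times\aut(Q)$ acts on this set. The next lemma treats
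its elements as extension classes, as is customary in testing isomorphism of
groups \cite{GQ}.

\begin{lemma}\label{l:glue}
Given generators of $A\le\aut(P)\times\aut(Q)$ and a code $C\in\cE(P,Q)$, one can
find in quasipolynomial time a code $C^*$ in the $A$-orbit of $C$ and the coset
$\{a\in A:\ C^a=C^*\}$. For fixed $P$, $Q$, and generators of $A$, the code $C^*$
depends only on the orbit.
\end{lemma}

\begin{proof}
A code in $\cE(P,Q)$ is determined by a linear map $P\to\F^Y/Q$. It therefore has
the form
$$
C(M)=\{(x,\,xM+y):\ x\in P,\ y\in Q\}
$$
for a matrix $M\in\F^{X\times Y}$, which can be found by linear algebra. We have
$C(M)=C(M')$ if and only if $M-M'$ lies in the space $L=\{N:\ PN\subseteq Q\}$.
Furthermore,
$$
C(M)^{(g,h)}=C(g^{-1}Mh)\quad\text{and}\quad g^{-1}Lh=L
$$
for all $(g,h)\in A$. Thus the group $G=A\ltimes L$ acts on matrices by the affine
maps
$$
M\mapsto g^{-1}Mh+N,\qquad (g,h)\in A,\quad N\in L,
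$$
and an element $a\in A$ takes $C(M)$ to $C(M')$ if and only if some preimage of
$a$ in $G$ takes $M$ to $M'$.

Since $g$ and $h$ are monomial, $G$ permutes the $q|X||Y|$ affine hyperplanes
$$
\{M:\ M_{\alpha\beta}=\lambda\},\qquad \alpha\in X,\ \beta\in Y,\ \lambda\in\F.
$$
It also permutes, through $A$, the nonzero multiples of the unit vectors of
$\F^{X\cup Y}$. The action of $G$ on the disjoint union $\Delta$ of these two
sets is faithful, and $|\Delta|\le q(n^2+n)$. Let $\Gamma(M)\subseteq\Delta$
consist of the above hyperplanes that contain $M$. The map $M\mapsto\Gamma(M)$ is
injective and commutes with the action of $G$.

Apply Theorem~\ref{t:babai} to $\Gamma(M)$, where $C=C(M)$, using the given
generators of $A$ and a fixed generating set of $L$. It returns a set
$\Gamma(M^*)$ and a coset in $G$. The code $C^*=C(M^*)$ and the image of this
coset in $A$ are as required.
\end{proof}

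In the simplest case, we recover a canonical form of a code with a distinguished
base, cf.\ \cite{BBB,CPS}.

\begin{corollary}\label{c:base}
Given a code $R$ of length $m\le n$ and its base $B$, one can find in
quasipolynomial time a code $(R,B)^*$ on $\{1,\ldots,m\}$ and the nonempty coset
of all equivalences from $R$ to $(R,B)^*$ that take $B$ to $\{1,\ldots,|B|\}$.
Moreover, $(R^g,B^g)^*=(R,B)^*$ for every monomial map $g$.
\end{corollary}

\begin{proof}
Number the coordinates so that $B$ becomes $X=\{1,\ldots,|B|\}$. Now apply
Lemma~\ref{l:glue} with $P=\F^X$, $Q=0$, and a fixed generating set of the group
$A$ of all monomial maps preserving $X$.
\end{proof}

\subsection{}
A {\it probe} of a code $C$ at a set $X$ consists of $X$ together with a nonempty
set $\cB(P)$ of bases of each of the two minors $P$ of $C$ at $X$. The total
number of these bases is the {\it size} of the probe. Two equivalent minors $P$
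and $Q$ occurring in probes are said to be {\it linked} if
$$
\cB(P)^g\cap\cB(Q)\ne\varnothing\quad\text{for all } g\in\iso(P,Q).
$$
A probe of $C$ at $X$ {\it matches} a probe of $D$ at $Y$ if some element of
$\iso(C,D)$ takes $X$ to $Y$, the minors $C|X$ and $D|Y$ are linked, and the
minors $C/X$ and $D/Y$ are linked.

\begin{theorem}\label{t:probe}
Suppose we are given a list of probes of $C$ and a list of probes of $D$, of
total size $W\le 2^{O(n)}$. There is a deterministic algorithm that, in time $W$
times a quasipolynomial, returns either an element of $\iso(C,D)$ or nothing. If
a probe in the first list matches a probe in the second one, then it returns an
equivalence.
\end{theorem}

\begin{proof}
First we classify the minors. Consider the following bipartite graph, in which
multiple edges are allowed. The vertices of one part are the minors of all the
probes, different occurrences being different vertices. The vertices of the other
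part are the distinct codes $(P,B)^*$, where $P$ is a minor and $B\in\cB(P)$.
Every such pair $e=(P,B)$ is an edge joining $P$ and $V=(P,B)^*$. It carries the
coset $S_e\subseteq\iso(P,V)$ of Corollary~\ref{c:base}. The graph has $W$ edges
and is constructed by sorting.

In each connected component, choose a root $R$. Using a spanning tree, find an
equivalence $t_V\in\iso(V,R)$ for every vertex $V$ of the component. Put
$$
A_R=\langle\, t_P^{-1}S_e\,t_V:\ e\text{ is an edge of the component with ends }
P\text{ and }V\,\rangle\le\aut(R).
$$
This is a permutation group of degree at most $nq$, and each edge contributes
polynomially many generators. Discarding those that lie in the group generated by
the earlier ones, we obtain a generating set of polynomial size. It is fixed from
now on.

We claim that linked minors $P$ and $Q$ lie in one component, and that
$A_R=\aut(R)$ for its root $R$. Indeed, let $g\in\iso(P,Q)$. Choose $B\in\cB(P)$
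with $B^g\in\cB(Q)$. The edges $e=(P,B)$ and $f=(Q,B^g)$ have a common end $V$.
If $s\in S_f$, then $gs\in S_e$, whence
$$
t_P^{-1}g\,t_Q=(t_P^{-1}gs\,t_V)(t_Q^{-1}s\,t_V)^{-1}\in A_R.
$$
As $g$ runs over $\iso(P,Q)$, the left-hand side runs over $\aut(R)$. This proves
the claim.

Now take a probe with minors $P$ and $P'$, and let $R$ and $R'$ be their roots.
The monomial map $t_P\oplus t_{P'}$ takes the probed code to a code in
$\cE(R,R')$, where the coordinate sets of $R$ and $R'$ are regarded as disjoint.
Apply Lemma~\ref{l:glue} to this code and the group $A_R\times A_{R'}$, and label
the probe by $R$, $R'$, and the resulting code. Sort the labels. If a probe of
$C$ and a probe of $D$ have the same label, then we know equivalences from $C$
and $D$ to one and the same code, and we return their quotient.

Suppose that two probes match. By the claim, they have the same roots $R$
and~$R'$, and $A_R\times A_{R'}=\aut(R)\times\aut(R')$. An equivalence from $C$ to
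$D$ that takes the first probed set to the second one induces an element of this
group. Hence the two codes in $\cE(R,R')$ lie in the same orbit, and the labels
coincide.
\end{proof}

\subsection{}
In the rest of this section, $q$ is fixed and $n$ is sufficiently large; the
codes of bounded length are compared by exhaustive search. We use the following
form of the birthday paradox.

\begin{lemma}\label{l:birthday}
Let $\mu$ be a probability distribution on a finite set, and let $\cF$ be a
subset with $|\cF|\le N$ and $\mu(\cF)\ge p>0$, where $N$ is an integer. Take two
independent samples, each consisting of $\ell\lceil4\sqrt N/p\rceil$ independent
draws from $\mu$. Then they have a common element in $\cF$ with probability at
least $1-(3/4)^\ell$.
\end{lemma}

\begin{proof}
It suffices to consider $\ell=1$. Put $m=\lceil4\sqrt N/p\rceil$ and
$\tau=p/(2N)$. Represent a draw by a uniform point of $[0,1]$, this segment being
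divided into intervals of lengths $\mu(x)$. Since
$\sum_{x\in\cF}\lfloor\mu(x)/\tau\rfloor\ge 2N-N$, we can choose $N$ disjoint
pieces of length $\tau$, each inside the interval of some $x\in\cF$. One sample
hits a given piece with probability
$$
\theta=1-(1-\tau)^m\ge\frac{m\tau}{1+m\tau}\ge\frac{2}{\sqrt N+2},
$$
and two given pieces with probability $1-2(1-\tau)^m+(1-2\tau)^m\le\theta^2$. Let
$\xi$ be the number of pieces hit by both samples. Then $\E\xi=N\theta^2\ge4/9$
and $\E\xi^2\le\E\xi+(\E\xi)^2$. Consequently,
$\Pr(\xi>0)\ge(\E\xi)^2/\E\xi^2\ge4/13>1/4$.
\end{proof}

A {\it sampler} is a polynomial-time randomized procedure that, given a code,
outputs a set of its coordinates, and is invariant in the following sense: every
equivalence between two codes takes the distribution of the output for the first
code to that for the second one. For example, choose a uniformly random linear
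order of the coordinates and select a base greedily. The output of this sampler
is called a {\it random base}.

Define the {\it cost} of a set $X\subseteq\Omega$ and of a family $\cF$ of such
sets by
$$
w(X)=b(C|X)+b(C/X)\quad\text{and}\quad w(\cF)=\sum_{X\in\cF}w(X).
$$

\begin{lemma}\label{l:sampler}
Let $0<\gamma\le1$ and $p>0$ be constants. Suppose that there is a sampler with
the following property: for every code $C$ of large length $n$ and dimension at
most $n/2$, its output belongs with probability at least $p$ to a family
$\cF=\cF(C)$ such that $w(\cF)\le2^{\gamma n}$. Then Code Equivalence can be
solved in time $2^{\gamma n/2+o(n)}$, with the error guarantee of
Theorem~\ref{t:rand}.
\end{lemma}

\begin{proof}
For each $i=1,\ldots,\lfloor\gamma n\rfloor$, put
$N_i=2^{\lceil\gamma n\rceil-i}$ and do the following for both $C$ and $D$. Call
the sampler $n^2\lceil4n\sqrt{N_i}/p\rceil$ times. At each set obtained, form a
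probe by drawing $n^2\lceil4\cdot2^{(i+1)/2}\rceil$ random bases of each of the
two minors. The total size of the probes is at most $2^{\gamma n/2}n^{O(1)}$.
Apply Theorem~\ref{t:probe} to them, and declare the codes inequivalent if
nothing is returned. Note that the algorithm does not need to know $\cF$.

It remains to estimate the probability of a match when there exists
$g\in\iso(C,D)$. Since $2\le w(X)\le2^{\gamma n}$ for $X\in\cF$, one of the
families
$$
\cF_i=\{X\in\cF:\ 2^i\le w(X)<2^{i+1}\}
$$
has probability at least $p/n$. Clearly, $|\cF_i|\le N_i$. By invariance and
Lemma~\ref{l:birthday}, with probability at least $1-(3/4)^{n^2}$ there is
$X\in\cF_i$ such that, at step $i$, the set $X$ is drawn for $C$ and the set $X^g$
is drawn for $D$. Fix the first such pair of draws.

Let $P$ be one of the minors of $C$ at $X$, and $Q$ the corresponding minor of
$D$ at~$X^g$. Then $b(P)<2^{i+1}$. By invariance of random bases and
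Lemma~\ref{l:birthday}, for each $h\in\iso(P,Q)$ the sets $\cB(P)^h$ and $\cB(Q)$
are disjoint with probability at most $(3/4)^{n^2}$. There are at most $n!\,q^n$
such maps $h$. Thus there is no match with probability at most
$(1+2\,n!\,q^n)(3/4)^{n^2}\le2^{-n}$.
\end{proof}

\subsection{}\label{ss:zero}
We describe two sources of families of small cost. Let $0<\delta<1/2$. A set
$X\subseteq\Omega$ is said to be {\it $\delta$-split} if
\begin{equation}\label{e:split}
\rk X\le(1/2-\delta)n\quad\text{and}\quad k+\nul X\ge(1/2+\delta)n.
\end{equation}
Put $X^\circ=\cyc(\cl X)$, and denote by $\cS_\delta$ the family of all distinct
sets $X^\circ$ with $\delta$-split~$X$.

\begin{lemma}\label{l:split}
$w(\cS_\delta)\le 2^{H(1/2-\delta)n+1}$.
\end{lemma}

\begin{proof}
Let $F=X^\circ$ with $\delta$-split $X$. The set $F$ is obtained from $\cl X$ by
deleting the points that are not in the closure of the other points of $\cl X$.
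Hence $F$ is closed, $\cyc F=F$, $\rk F\le\rk X$, and
$\nul F=\nul(\cl X)\ge\nul X$. In particular, $F$ satisfies~\eqref{e:split}.

If $B$ is a base of $C|F$, then $F=\cl B$. So the pair $(F,B)$ is determined by
the set $B$, whose size is at most $(1/2-\delta)n$.

If $B$ is a base of $C/F$, then $\rk(F\cup B)=k=\rk F+|B|$. It follows that no
circuit contained in $F\cup B$ meets $B$, and therefore $F=\cyc(F\cup B)$. So the
pair $(F,B)$ is determined by the set $F\cup B$, whose size is
$k+\nul F\ge(1/2+\delta)n$.

Thus there are at most $2^{H(1/2-\delta)n}$ pairs of each of the two kinds.
\end{proof}

The second source is a variant of Prange's method \cite{Pr} of producing words
with prescribed zeros. Put
$$
u=\frac{n}{2(q-1)}\quad\text{and}\quad s=\lfloor n/2-u\rfloor,
$$
so that $s+(n-s)/q=n/2+O(1)$. Given a linear order on $\Omega$, define the sets
$B$, $K$, and $Z$ as follows.
\begin{enumerate}
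\item Let $B$ be the greedy base, and let $K$ be the closure of its first
$\min\{s,k\}$ points.
\item While there is a point $\alpha$ with
$|\cl(K\cup\{\alpha\})|\ge|K|+\sqrt n$, take the first such point and replace $K$
by $\cl(K\cup\{\alpha\})$.
\item Choose a uniformly random word of $C$ vanishing on $K$, and let $Z$ be the
set of its zero coordinates.
\end{enumerate}

\begin{lemma}\label{l:zero}
For every linear order, $\rk K\le s+\sqrt n$, and with probability at least $3/4$,
\begin{equation}\label{e:cheb}
\Bigl|\,|Z\setminus K|-\frac{n-|K|}{q}\Bigr|\le2n^{3/4}.
\end{equation}
If $k\ge s$, inequality \eqref{e:cheb} holds, and $Z$ is not $\delta$-split, then
\begin{equation}\label{e:corank}
k-\rk Z\le\delta n+o(n).
\end{equation}
\end{lemma}

\begin{proof}
Step (2) is repeated at most $\sqrt n$ times, and each repetition increases the
rank by one. This gives the bound on $\rk K$.

Let $c$ be the word chosen at step (3). Since $K$ is closed, $c_\alpha$ is
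uniformly distributed in $\F$ for each $\alpha\notin K$. It is independent of
$c_\beta$ whenever $\beta\notin\cl(K\cup\{\alpha\})$, and by step (2) this excludes
fewer than $\sqrt n$ points $\beta\notin K$. Hence $|Z\setminus K|$ has mean
$(n-|K|)/q$ and variance at most $n^{3/2}$. Now Chebyshev's inequality gives
\eqref{e:cheb}.

If $k\ge s$, then $|K|\ge s$, and \eqref{e:cheb} yields $|Z|\ge n/2-o(n)$. If the
first inequality in \eqref{e:split} fails for $Z$, then $k-\rk Z<\delta n$, because
$k\le n/2$. If the second one fails, then
$k-\rk Z<(1/2+\delta)n-|Z|\le\delta n+o(n)$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:rand}}
Consider the procedure that chooses a uniformly random linear order, constructs
$B$, $K$, and $Z$, and outputs one of the sets
$$
B,\quad K^\circ,\quad Z^\circ,\quad Z,
$$
each with probability $1/4$. It is a sampler, because equivalences preserve ranks
and zero sets of words. Put
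$$
(\delta,\gamma)=\begin{cases}
(0.145,\ 0.939) &\text{if } q=2,\\
\bigl((100\,q\log q)^{-1},\ 1-\tfrac52(100\,q\log q)^{-2}\bigr) &\text{if } q>2.
\end{cases}
$$
Then $\gamma/2<1/2-\varepsilon$. So it suffices to verify the hypothesis of
Lemma~\ref{l:sampler} with this $\gamma$ and $p=3/16$. Since $H(0.355)<0.9385$ and
$H(1/2-\delta)\le1-2\delta^2/\ln2$, in both cases
\begin{equation}\label{e:gamma}
H(1/2-\delta)<\gamma.
\end{equation}

{\sf Case 1: $q=2$.} Here $s=0$. Let $\cZ$ consist of the zero sets of words of
$C$ that have cost at most $2^{0.938n-k}$, and put $\cF=\cS_\delta\cup\cZ$. As
$|\cZ|\le2^k$, Lemma~\ref{l:split} and \eqref{e:gamma} show that
$w(\cF)\le2^{\gamma n}$. We prove that if \eqref{e:cheb} holds, then $Z^\circ$ or
$Z$ belongs to $\cF$; this gives the required probability $3/16$.

We may assume that $Z$ is not $\delta$-split. Put $a=k-\rk Z$. By \eqref{e:cheb},
each of the sets $Z\setminus K$ and $\Omega\setminus Z$ has at most $n/2+o(n)$
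points. A base of $C|Z$ has at most $\sqrt n$ points in $K$, which can be chosen
in $2^{o(n)}$ ways, and at least $k-a-\sqrt n$ points in $Z\setminus K$. A base of
$C/Z$ is an $a$-subset of $\Omega\setminus Z$. From the inequalities
$\binom mt\le3^m2^{-t}$ and $\binom mt\le(3/2)^m2^t$, we obtain
$$
b(C|Z)\le3^{n/2}\,2^{a-k+o(n)}\quad\text{and}\quad
b(C/Z)\le3^{n/2}\,2^{a-n/2+o(n)}.
$$
Since $k\le n/2$ and $\frac12\log3+\delta<0.9375$, it follows from
\eqref{e:corank} that $Z\in\cZ$.\medskip

{\sf Case 2: $q>2$ and $k\le(1/2-\delta)n$.} Let $\cF$ be the family of all bases
of $C$. It contains $B$, and each of its members has cost $2$. Hence
$w(\cF)\le2\binom nk\le2^{\gamma n}$ by~\eqref{e:gamma}.\medskip

{\sf Case 3: $q>2$ and $k>(1/2-\delta)n$.} Let $\cZ$ consist of the zero sets $X$
of words of $C$ for which
$$
\rk X\ge(1/2-3\delta)n\quad\text{and}\quad\nul X\le5\delta n,
$$
and put $\cF=\cS_\delta\cup\cZ$. Let us prove that if \eqref{e:cheb} holds, then
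one of the sets $K^\circ$, $Z^\circ$, $Z$ belongs to $\cF$.

We may assume that neither $K$ nor $Z$ is $\delta$-split. Since $u\ge50\delta n$,
we have
$$
\rk K\le s+\sqrt n\le(1/2-\delta)n<k.
$$
So it is the second inequality in \eqref{e:split} that fails for $K$. Therefore
$\nul K<2\delta n$ and $|K|\le s+2\delta n+\sqrt n$. Now \eqref{e:cheb} and
\eqref{e:corank} yield
$$
|Z|\le(1/2+2\delta)n+o(n)\quad\text{and}\quad\rk Z\ge(1/2-2\delta)n-o(n).
$$
Thus $Z\in\cZ$, and the output lies in $\cF$ with probability at least $3/16$.

It remains to estimate $w(\cZ)$. Put $m=\lceil(1/2-3\delta)n\rceil$ and
$h=\lfloor n/2\rfloor$. Every member of $\cZ$ contains at least $\binom ms$
independent $s$-sets. On the other hand, exactly $q^{k-s}$ words vanish on a given
independent $s$-set. Hence
\begin{equation}\label{e:count}
|\cZ|\binom ms\le\binom ns q^{h-s}.
\end{equation}
For $m<t\le h$, we have $t-s\ge u-3\delta n\ge u/2$, and so
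$\binom ts\big/\binom{t-1}s=t/(t-s)\le2q$. It follows that
\begin{equation}\label{e:binom}
\binom ns\binom{n-s}{h-s}=\binom nh\binom hs\le2^n(2q)^{3\delta n}\binom ms.
\end{equation}
Next, $n-s=qu+O(1)$ and $h-s=u+O(1)$. By Stirling's formula,
$$
\binom{n-s}{h-s}=2^{o(n)}\,q^u\Bigl(\frac q{q-1}\Bigr)^{n/2}.
$$
Together with \eqref{e:count} and \eqref{e:binom}, this gives
$$
|\cZ|\le2^{n+o(n)}(1-1/q)^{n/2}(2q)^{3\delta n}.
$$

For $X\in\cZ$, a base of $C|X$ omits at most $5\delta n$ points of $X$, and a base
of $C/X$ has at most $3\delta n$ points. So $w(X)\le2^{H(5\delta)n+1}$. Finally,
$$
\frac12\log\frac q{q-1}\ge\frac{0.7}q,\qquad
3\delta\log(2q)\le\frac{0.06}q,\qquad
H(5\delta)\le\frac{\log(20e\,q\log q)}{20\,q\log q}\le\frac{0.4}q,
$$
where we used the bounds $H(t)\le t\log(e/t)$ and $20e\,q\log q\le q^8$. Thus
$$
w(\cZ)\le2^{(1-0.24/q)n+o(n)}.
$$
Since $1-0.24/q<\gamma$, we conclude by Lemma~\ref{l:split} and \eqref{e:gamma}
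that $w(\cF)\le2^{\gamma n}$.\qed

\section{Proofs of Theorems~\ref{t:det} and~\ref{t:bin}}\label{s:det}

A probe is said to be {\it full} if it includes all bases of both minors, and
{\it thin} if it includes one base of each. The size of the full probe of $C$ at
$X$ is $w(X)$. It is immediate from the definitions that
\begin{equation}\label{e:full}
\begin{gathered}
\text{for each $g\in\iso(C,D)$, the full probe of $C$ at $X$}\\
\text{matches every probe of $D$ at $X^g$.}
\end{gathered}
\end{equation}
We therefore use full probes for $C$ and thin probes for $D$. This division of
work is in the spirit of Rosenbaum's bidirectional collision detection \cite{Ros}.
\medskip

Let $0\le x\le k$ and $0\le y\le n-k$. A set $U\subseteq\Omega$ is called an
{\it $(x,y)$-neighbor} of a $k$-set $B$ if $|B\setminus U|=x$ and
$|U\setminus B|=y$. The size of a neighbor and the number of neighbors of $B$ are,
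respectively,
$$
d=k-x+y\quad\text{and}\quad v=\binom kx\binom{n-k}y.
$$
The next lemma is obtained by the usual construction of covering codes as
products of short greedy ones, cf.\ \cite{DGH}.

\begin{lemma}\label{l:cover}
In time $2^{o(n)}\binom nd/v$, one can construct a family $\cU$ that contains an
$(x,y)$-neighbor of every $k$-subset of $\Omega$.
\end{lemma}

\begin{proof}
Divide $\Omega$ into at most $\lceil\sqrt n\,\rceil$ nonempty blocks $\Omega_i$ of
sizes $n_i\le\lceil\sqrt n\,\rceil$. A {\it profile} $\pi$ is a sequence of integer
triples $(k_i,x_i,y_i)$ with sum $(k,x,y)$ such that $0\le x_i\le k_i$ and
$0\le y_i\le n_i-k_i$. The number $\Pi$ of profiles is $2^{o(n)}$. Given a profile,
define $d_i$ and $v_i$ for each block as above, and put $v_\pi=\prod_iv_i$.

A random $d_i$-subset of $\Omega_i$ is an $(x_i,y_i)$-neighbor of a given
$k_i$-subset with probability $p_i=v_i/\binom{n_i}{d_i}$. Choose $d_i$-subsets one
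by one, each time covering as many of the uncovered $k_i$-subsets as possible. Each
choice covers at least the fraction $p_i$ of them, so nothing remains after
$\lceil n_i/p_i\rceil$ choices. This takes time $2^{O(\sqrt n)}$.

Let $\cU_\pi$ consist of all unions of chosen sets, one from each block. Since
$\prod_i\binom{n_i}{d_i}\le\binom nd$, we have
$|\cU_\pi|\le2^{o(n)}\binom nd/v_\pi$. Define $\cU$ to be the union of the families
$\cU_\pi$ with $v_\pi\ge v/\Pi$. It can be listed within the required time.

Let $B$ be a $k$-set. The sum of the numbers $v_\pi$ over the profiles with
$k_i=|B\cap\Omega_i|$ for all $i$ is equal to $v$. Hence one of these profiles
satisfies $v_\pi\ge v/\Pi$, and the family $\cU_\pi$ contains an $(x,y)$-neighbor
of $B$.
\end{proof}

{\bf Proof of Theorem~\ref{t:det}.} Let $x$ and $y$ be nonnegative integers with
$x+y\le k$, to be chosen later. Put
$$
T_1(x,y)=\binom{k-x+y}y\quad\text{and}\quad T_2(x,y)=\binom{n-k+x-y}x.
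$$
Fix a base $B$ of $C$. Form the full probes of $C$ at all $(x,y)$-neighbors of $B$,
and thin probes of $D$ at all members of the family $\cU$ of Lemma~\ref{l:cover}.
If $g\in\iso(C,D)$, then $\cU$ contains a neighbor of $B^g$, that is, a set $U^g$
for some neighbor $U$ of $B$. By~\eqref{e:full}, the algorithm of
Theorem~\ref{t:probe} solves the problem.

Let $U$ be a neighbor of $B$. Then $\rk U\ge|U\cap B|=k-x$, whence $\nul U\le y$
and $\dim(C/U)\le x$. The inequalities $x+y\le k\le n-k$ imply that $y\le d/2$ and
$x\le(n-d)/2$. Therefore
$$
b(C|U)\le\binom dy=T_1\quad\text{and}\quad b(C/U)\le\binom{n-d}x=T_2.
$$
Counting the pairs formed by a $k$-set and its neighbor, we also have
\begin{equation}\label{e:double}
\binom nkv=\binom ndT_1T_2.
\end{equation}
Thus, up to a factor $2^{o(n)}\exp((\log q)^{O(1)})$, the running time is at most
\begin{equation}\label{e:time}
v\,(T_1+T_2)+\binom nk\Big/(T_1T_2).
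\end{equation}

If $n$ is bounded or $\binom nk\le2^{3n/5}$, take $x=y=0$. Otherwise, define $T$ by
$$
T^2=2^{-3n/5}\binom nk,
$$
so that $1<T\le2^{n/5}$. Among the pairs $(x,y)$ with $x+y\le k$, $T_1\le T$, and
$T_2\le T$, choose one with the largest sum $x+y$; the pair $(0,0)$ shows that such
pairs exist.

We claim that $x+y<k$. Indeed, if $x+y=k$, then
$$
\frac{4^k}{(n+1)^2}\le\binom{2y}y\binom{2x}x\le T_1T_2\le T^2
\le2^{-3n/5}\,4^k\,(5/4)^n,
$$
which is impossible for large $n$, because $5/4<2^{3/5}$.

When $y$ is increased by one, $T_2$ does not increase, and $T_1$ is multiplied by
at most $n$. By the claim and the maximality of $x+y$, this implies that
$T_1\ge T/n$. In the same way, increasing $x$ shows that $T_2\ge T/n$. So the second
term in \eqref{e:time} is at most $n^22^{3n/5}$. By \eqref{e:double}, we have
$v\le2^nT^2/\binom nk=2^{2n/5}$, and hence the first term is at most
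$2\cdot2^{3n/5}$.\qed\medskip

{\bf Proof of Theorem~\ref{t:bin}.} Fix any linear order on $\Omega$, and construct
the set $K$ of Subsection~\ref{ss:zero} for the code $C$. Here $s=0$. By
Lemma~\ref{l:zero}, we have $\rk K\le\sqrt n$, and some word of $C$ has a zero set
$Z\supseteq K$ satisfying \eqref{e:cheb}. Find such a word by examining all
$2^k\le2^{n/2}$ words of $C$. Each of the sets $Z\setminus K$ and
$\Omega\setminus Z$ has at most $n/2+o(n)$ points, and a base of $C|Z$ has at most
$\sqrt n$ points in $K$. Consequently,
$$
w(Z)\le2^{n/2+o(n)}.
$$
Form the full probe of $C$ at $Z$, and thin probes of $D$ at the zero sets of all
its words. Their total size is at most $2^{n/2+o(n)}$. If $g\in\iso(C,D)$, then
$Z^g$ is the zero set of a word of $D$. The statement now follows from
\eqref{e:full} and Theorem~\ref{t:probe}.\qed

\begin{thebibliography}{99}

\bibitem{B16}
L.~Babai, \emph{Graph isomorphism in quasipolynomial time}, Proc. 48th ACM STOC
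(2016), 684--697.

\bibitem{B19}
L.~Babai, \emph{Canonical form for graphs in quasipolynomial time: preliminary
report}, Proc. 51st ACM STOC (2019), 1237--1246.

\bibitem{BCGQ}
L.~Babai, P.~Codenotti, J.~A.~Grochow, and Y.~Qiao, \emph{Code equivalence and
group isomorphism}, Proc. 22nd ACM--SIAM SODA (2011), 1395--1408.

\bibitem{BBB}
H.~Bennett, D.~Bhatia, J.-F.~Biasse, M.~Durisheti, L.~LaBuff,
V.~Pallozzi Lavorante, and P.~Waitkevich, \emph{Asymptotic improvements to provable
algorithms for the code equivalence problem}, Cryptology ePrint Archive (2025).

\bibitem{Beu}
W.~Beullens, \emph{Not enough LESS: an improved algorithm for solving code
equivalence problems over $\F_q$}, Proc. Selected Areas in Cryptography (2020).

\bibitem{LESS}
J.-F.~Biasse, G.~Micheli, E.~Persichetti, and P.~Santini, \emph{LESS is more:
code-based signatures without syndromes}, Proc. AFRICACRYPT (2020).

\bibitem{CPS}
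T.~Chou, E.~Persichetti, and P.~Santini, \emph{On linear equivalence, canonical
forms, and digital signatures}, Des. Codes Cryptogr. \textbf{93} (2025).

\bibitem{DGH}
E.~Dantsin, A.~Goerdt, E.~A.~Hirsch, R.~Kannan, J.~Kleinberg, C.~Papadimitriou,
P.~Raghavan, and U.~Sch\"oning, \emph{A deterministic $(2-2/(k+1))^n$ algorithm for
$k$-SAT based on local search}, Theoret. Comput. Sci. \textbf{289} (2002), 69--83.

\bibitem{GQ}
J.~A.~Grochow and Y.~Qiao, \emph{Algorithms for group isomorphism via group
extensions and cohomology}, SIAM J. Comput. \textbf{46} (2017), 1153--1216.

\bibitem{Leon}
J.~S.~Leon, \emph{Computing automorphism groups of error-correcting codes}, IEEE
Trans. Inform. Theory \textbf{28} (1982), 496--511.

\bibitem{Now}
J.~Nowakowski, \emph{An improved algorithm for code equivalence}, Proc. PQCrypto
(2025).

\bibitem{Ox}
J.~Oxley, \emph{Matroid Theory}, 2nd ed., Oxford University Press, 2011.

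\bibitem{PR}
E.~Petrank and R.~M.~Roth, \emph{Is code equivalence easy to decide?}, IEEE Trans.
Inform. Theory \textbf{43} (1997), 1602--1604.

\bibitem{Pr}
E.~Prange, \emph{The use of information sets in decoding cyclic codes}, IRE Trans.
Inform. Theory \textbf{8} (1962), no.~5, 5--9.

\bibitem{QZ}
Y.~Qiao and C.~Zhang, \emph{Testing isomorphism of finite groups in time polynomial
in the group order}, arXiv:2612.33273 (2026).

\bibitem{Ros}
D.~J.~Rosenbaum, \emph{Bidirectional collision detection and faster deterministic
isomorphism testing}, arXiv:1304.3935 (2013).

\bibitem{Sen}
N.~Sendrier, \emph{Finding the permutation between equivalent linear codes: the
support splitting algorithm}, IEEE Trans. Inform. Theory \textbf{46} (2000),
1193--1203.

\end{thebibliography}
\end{document}
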